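\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Av}{\mathop{\mathbf{E}}}

\title[Explicit colorings for van der Waerden numbers]{Explicit colorings for off-diagonal van der Waerden numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\baselineskip=17pt
\maketitle

\section*{Abstract}

Green \cite{Green} proved that $\{1,\dots,N\}$ can be colored with no red $3$-term and no blue $k$-term arithmetic progression, where $N$ grows faster than any power of $k$. His coloring and its later improvements are random, and he asked for an explicit one with $N\ge 2k^2$. We give an explicit coloring with $N\ge k^{c\log k/(\log\log k)^5}$. The color of a number is defined by a formula that can be evaluated in time polynomial in $\log N$.

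\section{Introduction}

By a {\em $k$-progression} we mean an arithmetic progression of $k$ distinct integers. The van der Waerden number $w(3,k)$ is the least $N$ such that every red/blue-coloring of $\{1,\dots,N\}$ has a red $3$-progression or a blue $k$-progression. The theorem of Kelley and Meka \cite{KM} gives $w(3,k)\le\exp((\log k)^{O(1)})$.

For a long time $w(3,k)$ was expected to be quadratic. Brown, Landman and Robertson \cite{BLR} and Li and Shu \cite{LS} proved lower bounds of the form $k^{2-o(1)}$, and the colorings found by computer \cite{AKS} have length close to $k^2$. See also Hunter's short proof \cite{HunterShort} of the bound $(1-o(1))k^2$. Green \cite{Green} refuted this expectation by proving $w(3,k)\ge k^{c(\log k/\log\log k)^{1/3}}$. The exponent was raised to $c\log k/\log\log k$ by Hunter \cite{Hunter} and recently to $c\log k$ by Cao \cite{Cao}. A larger order of magnitude would give progression-free sets much denser than those of Behrend \cite{Behrend}.

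These superpolynomial bounds are proved by the probabilistic method. In the comments to Problem 14 of his list \cite{GreenList}, Green asks for a coloring that can be written down and that shows $w(3,k)\ge 2k^2$ for some $k$. We are not aware of any earlier explicit coloring of this length. Since an existence proof can always be turned into a search, we use the word {\em explicit} in the strong sense: the color of $n$ is given by a formula, which a deterministic algorithm evaluates from $k$ and $n$ in $(\log k)^{O(1)}$ bit operations.

A similar situation arose in Euclidean Ramsey theory. Conlon and Wu \cite{CW} used a random spherical coloring to avoid red $3$-term and long blue progressions with unit step, and F\"uhrer and T\'oth \cite{FT} replaced it by an explicit one. They color by an integral part modulo a prime, and use Diophantine approximation to find a sub-progression on which this integral part is a polynomial. We carry out their plan in many variables.

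\begin{theorem}\label{mainthm}
There is a constant $c>0$ with the following property. For every sufficiently large $k$ there are an integer
$$N\ge k^{c\log k/(\log\log k)^5}$$
and an explicit red/blue-coloring of $\{1,\dots,N\}$ with no red $3$-progression and no blue $k$-progression.
\end{theorem}

The coloring is \eqref{coloring} below. All of its parameters are specified, and already its first instance has $N\ge k^3$, which answers Green's question. Theorem \ref{mainthm} exceeds Green's random bound, and its exponent falls short of Cao's by the factor $(\log\log k)^5$.

Green and Hunter map the integers to a torus by $n\mapsto n\theta$, and they need that no multiple $d\theta$ with $d\le N$ nearly satisfies many independent linear relations with small coefficients. They obtain this by choosing $\theta$ at random, see \cite[Section 7]{Green} and \cite[Section 4]{Hunter}. Our second result provides such a vector explicitly.

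\begin{theorem}\label{vectorthm}
Let $C\ge 2^{12}$ be a power of two, let $K\ge2$ be an integer and $J=2^{K-1}$. Let $D$ be a multiple of $C^2J$ with $C^4KJ\le D\le 12C^4KJ$, let $p>D^2$ be a prime and $X=p^{C^6K^3J}$. Define $\theta\in X^{-J}\Z^D$ by \eqref{theta}. Then for every integer $1\le d\le X^{J-1}$, the vectors $\xi\in\Z^D$ with
$$|\xi|_\infty\le p^3\quad\text{and}\quad \|\xi\cdot d\theta\|\le p^3/X^3$$
span a space of dimension at most $6D/C$.
\end{theorem}

Here $\|x\|$ is the distance from $x$ to the nearest integer. We write $e(x)=e^{2\pi ix}$, and $\log$ is the natural logarithm. An interval $[a,b]$ always consists of integers, and $a\bmod P$ is taken in $[0,P-1]$. The symbol $\Av$ denotes the uniform average over a finite set.

\section{Overview}

Section \ref{mainproof} deduces Theorem \ref{mainthm} from Theorem \ref{vectorthm}, which is proved in Section \ref{vectorproof}.

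We attach two pieces of data to an integer $n$. The first is the vector $z(n)$ of the integral parts $\lfloor pn\theta_\nu\rfloor$ modulo $p$, read as six elements of a large finite field. The second is the number $\beta(n)$ of the Behrend sphere that contains $n$. A red number has to meet two conditions:
\begin{itemize}
\item $z(n)$ is a point $\Gamma(u)$ of a fixed curve. As in \cite{FT}, rounding changes a second difference by at most one. The curve is chosen so that, in spite of these errors, $u^3$ is constant on every red $3$-progression.
\item $\beta(n)$ is a prescribed function of $u^{15}$. Hence a red $3$-progression lies on a single sphere, which is impossible.
\end{itemize}
The curve takes the place of Green's random centers \cite{Green}, and the function of $u^{15}$ takes the place of Hunter's random radii \cite{Hunter}.

For a long progression, F\"uhrer and T\'oth use Dirichlet's theorem to remove the rounding on a sub-progression, and then find a red point from the distribution of the squares modulo $p$. We use Theorem \ref{vectorthm} to find a multidimensional sub-progression on which almost all coordinates of $z(n)$ are free variables. On it, $\beta$ is a piecewise quadratic polynomial in these variables. Along the curve, which has degree $6$, it therefore behaves like a polynomial of degree $12$ in $u$, and so it cannot correlate with $u^{15}$. This yields a red point.

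For Theorem \ref{vectorthm} we start from the vector $x=(X^{-1},\dots,X^{-J})$. A determinant argument shows that, for some power of two $t$, the relations of $dx$ up to a height depending on $t$ have codimension at least $t$. A linear map built from a Reed--Solomon code then turns $dx$ into a vector with very few relations. As $t$ depends on $d$, we list the results for all $t$ and apply a map of the same kind once more.

\section{Proof of Theorem \ref{mainthm}}\label{mainproof}

Let $C:=2^{23}$ and let $K\ge C$ be an integer. Put $J:=2^{K-1}$ and $h:=KJ$. Let $m$ be the least power of two with $m\ge C^4h$, and let $p$ be the least prime with $p>m^{25}$ and $p\equiv5\pmod 8$. Set
$$D:=6m,\qquad X:=p^{C^6K^3J},\qquad k:=X^4,\qquad N:=p^{h^2}=k^{J/(4C^6K)}.$$
Note that $k^3\le N\le X^{J-1}$. These parameters satisfy the assumptions of Theorem \ref{vectorthm}, and we take $\theta=(\theta_0,\dots,\theta_{D-1})$ from there. Other values of $k$ are treated at the end of the section.

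Modulo $p$, the number $2$ is a non-square and $-1$ is a square. Since $m$ is a power of two, it follows that $T^m-2$ is irreducible over $\F_p$ (see \cite[Chapter VI, Theorem 9.1]{Lang}). So if $\omega=2^{1/m}$, then $\F:=\Z[\omega]/(p)$ is a field with $p^m$ elements. Using the basis $1,\omega,\dots,\omega^{m-1}$ we identify $\F$ with $[0,p-1]^m$, and $\F^6$ with the box
$$\mathcal{V}:=[0,p-1]^D.$$
Let $\lambda:=m^5$. For $n\in\Z$ and $u\in\F$ define the following elements of $\mathcal V$:
$$z(n):=\big(\lfloor pn\theta_\nu\rfloor\bmod p\big)_{\nu\in[0,D-1]},\qquad
\Gamma(u):=\big(u,\ u^2,\ u^3/\lambda,\ u^4,\ u^5,\ u^6/\lambda\big).$$

Let $B:=2p^h$ and $M:=p^{3h}$. Every $n\in[1,N]$ can be written as $n=\sum_{i=0}^{h-1}y_iB^i$ with a unique digit vector $y(n)=(y_i)\in[0,B-1]^h$. Put
$$\beta(n):=2^h\sum_{i=0}^{h-1}y_i^2+\sum_{i=0}^{h-1}2^i\left\lfloor\frac{2y_i}{B}\right\rfloor.$$
Then $0\le\beta(n)<2^hhB^2\le M$. Finally, for $a=(a_0,\dots,a_{m-1})\in\F$ let
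$$\sigma(a):=\sum_{i=0}^{3h-1}a_ip^i\in[0,M-1].$$

The red and the blue set are
\begin{equation}\label{coloring}
\begin{split}
\mathcal{R}&:=\{n\in[1,N]\ |\ z(n)=\Gamma(u)\text{ and }\beta(n)=\sigma(u^{15})\text{ for some }u\in\F\},\\
\mathcal{B}&:=[1,N]\setminus\mathcal{R}.
\end{split}
\end{equation}
No search for $u$ is involved, because $u$ has to be the first of the six components of $z(n)$.

\subsection{Red progressions}

\begin{lemma}[Behrend \cite{Behrend}]\label{sphere}
If $n_0,n_1,n_2\in[1,N]$ satisfy $n_0-2n_1+n_2=0$ and $\beta(n_0)=\beta(n_1)=\beta(n_2)$, then $n_0=n_1=n_2$.
\end{lemma}

\begin{proof}
The value $\beta(n)$ determines the Euclidean norm $|y(n)|$, and it determines for each digit the half of $[0,B-1]$ that contains it. So the coordinates $c_i$ of $y(n_0)-2y(n_1)+y(n_2)$ satisfy $|c_i|<B$. Since $\sum c_iB^i=0$, they all vanish. Consequently
$$0=|y(n_0)|^2-2|y(n_1)|^2+|y(n_2)|^2=2|y(n_0)-y(n_1)|^2,$$
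and the lemma follows.
\end{proof}

\begin{lemma}\label{curve}
If $n_0-2n_1+n_2=0$ and $z(n_l)=\Gamma(u_l)$ for $l=0,1,2$, then $u_0^3=u_1^3=u_2^3$.
\end{lemma}

\begin{proof}
The integral parts of three real numbers in arithmetic progression have second difference $-1$, $0$ or $1$. Hence
$$\Gamma(u_0)-2\Gamma(u_1)+\Gamma(u_2)=(\epsilon_1,\dots,\epsilon_6)\quad\text{in }\F^6,$$
where each $\epsilon_i\in\Z[\omega]$ has all its coordinates in $\{-1,0,1\}$. Let $\Delta_i:=u_0^i-2u_1^i+u_2^i$. Then $\Delta_0=0$, $\Delta_3=\lambda\epsilon_3$, $\Delta_6=\lambda\epsilon_6$, and $\Delta_i=\epsilon_i$ for $i=1,2,4,5$. Consider
$$G(T):=\det\begin{pmatrix}
0&\epsilon_1&\epsilon_2&T\epsilon_3\\
\epsilon_1&\epsilon_2&T\epsilon_3&\epsilon_4\\
\epsilon_2&T\epsilon_3&\epsilon_4&\epsilon_5\\
T\epsilon_3&\epsilon_4&\epsilon_5&T\epsilon_6
\end{pmatrix}=\sum_{i=0}^4G_iT^i,\qquad G_i\in\Z[\omega].$$
For $T=\lambda$ the matrix reduces modulo $p$ to $(\Delta_{i+j})_{i,j\in[0,3]}$, which is a sum of three matrices of rank one. Therefore $p$ divides $G(\lambda)$.

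Let $|a|_1$ be the sum of the absolute values of the coordinates of $a\in\Z[\omega]$. We have $|ab|_1\le2|a|_1|b|_1$ and $|\epsilon_i|_1\le m$, so $\sum_i|G_i|_1\le 24\cdot8m^4<\lambda$. Thus $|G(\lambda)|_1<\lambda^5<p$, and $G(\lambda)=0$. Each coordinate of $G(T)$ is now an integer polynomial that vanishes at $\lambda$ and has coefficients of absolute value less than $\lambda$. Such a polynomial is zero, so every $G_i$ is zero.

From $G_4=\epsilon_3^4$ we get $\epsilon_3=0$, hence $\Delta_3=0$. In other words, $u_0^3,u_1^3,u_2^3$ are in arithmetic progression, and so $\Delta_6=2(u_0^3-u_1^3)^2$. Since $\epsilon_3=0$, the equation $G_1=0$ gives
$$0=\Delta_6\det(\Delta_{i+j})_{i,j\in[0,2]}=-4(u_0^3-u_1^3)^2\prod_{l<l'}(u_l-u_{l'})^2$$
in $\F$. Hence two of the three cubes are equal. As the cubes are in arithmetic progression, all three are equal.
\end{proof}

If $n_0,n_1,n_2$ are red and $n_0-2n_1+n_2=0$, then by Lemma \ref{curve} they have the same value of $u^{15}$, and hence of $\beta$. By Lemma \ref{sphere} they coincide. So $\mathcal R$ contains no $3$-progression.

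\subsection{Blue progressions}

Fix a $k$-progression $\mathcal A\subseteq[1,N]$, and let $d\ge1$ be its common difference. Our aim is to find a red number in $\mathcal A$. In place of Dirichlet's theorem we use the following transference theorem.

\begin{lemma}[Banaszczyk {\cite[Theorem 2.2]{Ban}}]\label{transference}
Let $\Lambda\subset\R^r$ be a lattice of full rank, and suppose that all non-zero vectors of its dual lattice have Euclidean length at least $H$. Then every point of $\R^r$ is within distance $r/(2H)$ of $\Lambda$.
\end{lemma}

\begin{lemma}\label{subprogression}
There are a set $I\subseteq[0,D-1]$ with $s:=D-|I|\le36m/C$ and an affine function $v\mapsto n_v$ with integer coefficients, depending only on the coordinates in $I$, such that for all $v\in\mathcal V$
$$n_v\in\mathcal A\qquad\text{and}\qquad z(n_v)_\nu=v_\nu\quad\text{for all }\nu\in I.$$
\end{lemma}

\begin{proof}
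Let $Y$ be the space in Theorem \ref{vectorthm} and let $s\le6D/C$ be its dimension. Choose $s$ coordinates such that the projection to them is injective on $Y$, and let $I$ consist of the other coordinates. No non-zero vector of $Y$ is supported on $I$. Put $\alpha:=(d\theta_\nu)_{\nu\in I}$ and
$$\Lambda:=\{(j/X^3,\ j\alpha+w)\ |\ j\in\Z,\ w\in\Z^I\}.$$
The dual lattice consists of the vectors $(X^3(l-\xi\cdot\alpha),\ \xi)$ with $l\in\Z$ and $\xi\in\Z^I$. By the choice of $I$, and since $X>p$, its non-zero vectors are longer than $p^3$. By Lemma \ref{transference}, for every $x\in\R^I$ there is an integer $j$ with $|j|\le X^3$ and $\|jd\theta_\nu-x_\nu\|\le D/p^3$ for all $\nu\in I$.

Let $a$ be a middle term of $\mathcal A$. Choose integers $j^*$ and $j_\mu$ ($\mu\in I$) of absolute value at most $X^3$ such that for all $\nu\in I$
$$\Big\|(a+j^*d)\theta_\nu-\frac1{2p}\Big\|\le\frac D{p^3},\qquad\Big\|j_\mu d\theta_\nu-\frac{\delta_{\mu\nu}}p\Big\|\le\frac D{p^3},$$
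where $\delta_{\mu\nu}$ is the Kronecker delta. Let
$$n_v:=a+\Big(j^*+\sum_{\mu\in I}v_\mu j_\mu\Big)d.$$
The bracket has absolute value at most $DpX^3<k/4$, so $n_v\in\mathcal A$. For $\nu\in I$ we have
$$\Big\|n_v\theta_\nu-\frac{v_\nu+1/2}{p}\Big\|\le Dp\cdot\frac D{p^3}<\frac1{2p},$$
which gives $z(n_v)_\nu=v_\nu$.
\end{proof}

The remaining $s$ coordinates and the value of $\beta$ are handled with exponential sums. For $r\in\{1,2\}$, we say that a function on a finite subset of $\Z^D$ has {\em $r$-weight at most $W$} if it equals a finite sum $\sum_lc_le(P_l)$, where the $P_l$ are real polynomials of degree at most $r$ and $\sum_l|c_l|\le W$. Such bounds add under sums and multiply under products, and a bound for the $1$-weight is also one for the $2$-weight.

\begin{lemma}\label{completion}
Let $P$ be a positive integer, $U\subseteq[0,P-1]$ an interval and $\tau\in\R$. On $[0,P-1]$ we can write $1_U(x)e(\tau x)=\sum_{r=0}^{P-1}c_re(rx/P)$ with $\sum_r|c_r|\le3+\log P$.

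In particular, if $\ell$ is an affine function with integer coefficients, then the indicator of the condition $(\ell(v)\bmod P)\in U$ has $1$-weight at most $3+\log P$.
\end{lemma}

\begin{proof}
Summing a geometric series gives $|c_r|\le\min\{1,\ 1/(2P\|\tau-r/P\|)\}$. For each integer $l\ge0$, at most two values of $r$ satisfy $l\le P\|\tau-r/P\|<l+1$. Hence $\sum_r|c_r|\le2+\sum_{l=1}^P1/l\le 3+\log P$.
\end{proof}

On $\mathcal V$, let $f$ be the indicator of the condition $z(n_v)=v$, and for $b\in[0,M-1]$ let $f_b$ be the indicator of the condition $\beta(n_v)=b$.

\begin{lemma}\label{weights}
The function $f$ has $1$-weight at most $p^s$, and each $f_b$ has $2$-weight at most $p^{3h}$.
\end{lemma}

\begin{proof}
All moduli $P$ in this proof are at most $p^{m^3}$, so that $3+\log P\le p$.

By Lemma \ref{subprogression}, $f(v)=1$ if and only if $z(n_v)_\nu=v_\nu$ for the $s$ indices $\nu\notin I$. Writing $\theta_\nu=a_\nu/X^J$ with $a_\nu\in\Z$, this equation becomes
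$$(pa_\nu n_v-X^Jv_\nu)\bmod pX^J\in[0,X^J-1].$$
So the first claim follows from Lemma \ref{completion}.

For $i\in[1,h]$, let $\ell_i(v)$ be obtained from $n_v$ by reducing all coefficients, including the constant term, modulo $B^i$. On $\mathcal V$ we have $0\le\ell_i(v)<DpB^i$. Split $\mathcal V$ into at most $(2Dp)^h$ pieces according to the values $\kappa_i:=\lfloor2\ell_i(v)/B^i\rfloor$. By Lemma \ref{completion} with $P=DpB^i$, the indicator of each piece has $1$-weight at most $p^h$.

On a fixed piece, $n_v\bmod B^i=\ell_i(v)-\lfloor\kappa_i/2\rfloor B^i$ for every $i$, so the digits of $n_v$ are real affine functions of $v$. Moreover $\lfloor2y_{i-1}/B\rfloor=\kappa_i\bmod2$ is constant, where we use that $B$ is even. Hence $\beta(n_v)$ agrees on the piece with a real polynomial $q(v)$ of degree at most $2$, and there
$$f_b(v)=\frac1M\sum_{r=0}^{M-1}e\big(r(q(v)-b)/M\big).$$
Summing over the pieces, $f_b$ has $2$-weight at most $(2Dp^2)^h\le p^{3h}$.
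\end{proof}

Put $A:=15^6<2^{24}$. We have $\log_2p\ge25K\ge2^{25}$, and so
\begin{equation}\label{plarge}
2\big(A(3+\log(Ap))\big)^6\le2^{145}(\log_2p)^6\le p^{2^{-16}}.
\end{equation}

\begin{lemma}\label{mainterm}
We have $\Av_{u\in\F}f(\Gamma(u))\ge p^{-s}/2$.
\end{lemma}

\begin{proof}
Expand $f$ in the additive characters of $\F^6$. Every choice of the coordinates in $I$ extends to exactly one $v$ with $f(v)=1$, so the coefficient of the trivial character is $p^{-s}$. By Lemma \ref{weights}, and Lemma \ref{completion} with $P=p$ in each coordinate, the absolute values of all coefficients add up to at most $p^s(3+\log p)^D$.

A non-trivial character takes at $\Gamma(u)$ the value $\psi(g(u))$, where $\psi$ is a non-trivial additive character of $\F$ and $g\in\F[T]$ has degree between $1$ and $6$. Weil's bound \cite[Theorem 5.38]{LN} states that $|\Av_u\psi(g(u))|\le(\deg g-1)|\F|^{-1/2}$ whenever $\deg g$ is prime to $p$. By \eqref{plarge}, the non-trivial characters thus contribute at most
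$$5p^{-m/2}p^s(3+\log p)^{6m}\le p^{s-m/4}\le p^{-s}/2$$
in absolute value.
\end{proof}

In the next proof we split $u$ into many summands and apply the Cauchy--Schwarz inequality. This method comes from multiparty communication complexity, see Babai, Nisan and Szegedy \cite{BNS} and H\aa stad and Goldmann \cite{HG}.

\begin{lemma}\label{correlation}
For every real polynomial $q$ of degree at most $2$ in $D$ variables and every non-trivial additive character $\psi$ of $\F$,
$$\Big|\Av_{u\in\F}e\big(q(\Gamma(u))\big)\psi(u^{15})\Big|\le p^{-128m/C}.$$
\end{lemma}

\begin{proof}
Write $u=u_1+\dots+u_{15}$ and average over all $u_i\in\F$. After expanding the powers, each of the six components of $\Gamma(u)$ is a sum of at most $A$ terms, and each term involves at most six of the $u_i$. Regard the terms as vectors in $[0,p-1]^m$ and add them over the integers. This gives a vector $V\in[0,Ap-1]^D$ with $V\bmod p=\Gamma(u)$, and
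$$e\big(q(\Gamma(u))\big)=\sum_{\kappa\in[0,A-1]^D}e\big(q(V-p\kappa)\big)\prod_{\nu=0}^{D-1}1_{[p\kappa_\nu,\,p\kappa_\nu+p-1]}(V_\nu).$$
By Lemma \ref{completion}, the right-hand side has $2$-weight at most $W:=(A(3+\log(Ap)))^{6m}$ as a function of $V$.

Let $P$ be a real polynomial of degree at most $2$. Then $P(V)$ is a sum of functions that involve at most twelve of the $u_i$ each. Hence $e(P(V))=g_1\cdots g_{15}$, where $|g_i|=1$ and $g_i$ does not depend on $u_i$. Apply the Cauchy--Schwarz inequality $15$ times, the $i$-th time replacing $u_i$ by two copies $u_i,u_i'$ and removing the factors that come from $g_i$. The alternating sum of $(u_1+\dots+u_{15})^{15}$ over the resulting $2^{15}$ points is $15!\prod_i(u_i-u_i')$. We get
$$\Big|\Av_{u_1,\dots,u_{15}}e(P(V))\psi(u^{15})\Big|^{2^{15}}\le\Av_{t_1,\dots,t_{15}\in\F}\psi(15!\,t_1\cdots t_{15})\le14p^{-m},$$
because the average over $t_{15}$ vanishes unless $t_1\cdots t_{14}=0$. So the average in the lemma has absolute value at most $2Wp^{-m/2^{15}}$. By \eqref{plarge}, this is at most $p^{-m/2^{16}}=p^{-128m/C}$.
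\end{proof}

\begin{lemma}\label{bluethm}
The progression $\mathcal A$ contains a red number.
\end{lemma}

\begin{proof}
Let $S$ be the proportion of $u\in\F$ for which $n=n_{\Gamma(u)}$ satisfies $z(n)=\Gamma(u)$ and $\beta(n)=\sigma(u^{15})$. Every such $n$ is red and lies in $\mathcal A$, so it suffices to prove $S>0$. We have
$$S=\sum_{b=0}^{M-1}\Av_{u\in\F}(ff_b)(\Gamma(u))\,1_{\{b\}}(\sigma(u^{15})).$$
The set $\sigma^{-1}(b)$ is a coset of an additive subgroup of index $M$. Its indicator is therefore $1/M$ plus a combination of $M-1$ non-trivial characters, with coefficients of absolute value $1/M$.

Since $\sum_bf_b=1$, the constant terms contribute at least $p^{-s}/(2M)$ by Lemma \ref{mainterm}. By Lemmas \ref{weights} and \ref{correlation}, the other terms contribute at most $Mp^{s+3h}p^{-128m/C}$ in absolute value. Thus
$$S\ge\tfrac12p^{-s-3h}-p^{s+6h-128m/C},$$
and this is positive because $2s+9h\le73m/C$.
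\end{proof}

\subsection{Size and running time}

We have shown that \eqref{coloring} has no red $3$-progression and no blue $k$-progression, for every $K\ge C$. By the prime number theorem for arithmetic progressions, $p=O(m^{25})$, so $\log p=\Theta(K)$. Writing $k_K$ and $N_K$ for the values of $k$ and $N$, we obtain
$$\log k_K=\Theta(K^42^K),\qquad\log N_K=\Theta(K^34^K).$$
For an arbitrary large $k$, use the coloring for the largest $K$ with $k_K\le k$. Then $\log k=\Theta(K^42^K)$ and $K=\Theta(\log\log k)$, so $\log N_K=\Theta((\log k)^2/(\log\log k)^5)$.

The numbers $K$, $J$, $h$, $m$, $D$ and $p$ are all at most $(\log k)^{O(1)}$. In particular, $p$ and its least primitive root can be found by trial within the allowed time. Evaluating \eqref{theta} and \eqref{coloring} then takes $(\log k)^{O(1)}$ arithmetic operations on integers with $(\log k)^{O(1)}$ digits. This proves Theorem \ref{mainthm}. \hfill$\Box$

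\section{Proof of Theorem \ref{vectorthm}}\label{vectorproof}

Let $g$ be the least primitive root modulo $p$. For $\alpha=(\alpha_0,\dots,\alpha_{n-1})\in\R^n$ and positive integers $n',t,H$, let $\Phi_{n',t,H}(\alpha)\in\R^{n'}$ be the vector with coordinates
$$\Phi_{n',t,H}(\alpha)_\nu:=H^{3\lfloor\nu/t\rfloor}\sum_{i=0}^{n-1}(g^{\nu i}\bmod p)\,\alpha_i,\qquad\nu\in[0,n'-1].$$
Put $E:=C^2J$ and $H_1:=p^{C^3K^2}$, so that $X=H_1^{CKE}$. Define
\begin{equation}\label{theta}
\begin{split}
x&:=(X^{-1},X^{-2},\dots,X^{-J})\in\R^J,\\
\eta&:=\big(\Phi_{E,1,H_1}(x),\ \Phi_{E,2,H_1}(x),\ \Phi_{E,4,H_1}(x),\ \dots,\ \Phi_{E,J,H_1}(x)\big)\in\R^{KE},\\
\theta&:=\Phi_{D,E/4,p^3}(\eta).
\end{split}
\end{equation}
The maps $\Phi$ are linear with integer coefficients. Hence $\theta\in X^{-J}\Z^D$, and $d\eta$ and $d\theta$ are obtained from $dx$ by the same formulas.

We call $w\in\Z^n$ an {\em $H$-relation} of $\alpha\in\R^n$ if $|w|_\infty\le H$ and $\|w\cdot\alpha\|\le H/X^3$. An integer combination $\sum c_iw_i$ of $H$-relations is an $(H\sum|c_i|)$-relation. Let $\rho(\alpha,H)$ be the codimension of the span of the $H$-relations. We have to prove that $\rho(d\theta,p^3)\ge(1-6/C)D$.

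\subsection{Removing relations}

The first lemma is the folded Wronskian argument of Guruswami and Kopparty \cite{GK}. We include its short proof.

\begin{lemma}\label{design}
Let $n,n'<p-1$, let $t$ divide $n'$ and let $1\le r\le t$. Let $f_1,\dots,f_r\in\F_p[T]$ be linearly independent polynomials of degree less than $n$. For $a\in[0,n'/t-1]$, let $r_a$ be the rank of the $r\times t$ matrix $(f_l(g^{at+j}))_{l\in[1,r],\,j\in[0,t-1]}$. Then
$$\sum_a(r-r_a)\le\frac{rn}{t-r+1}.$$
\end{lemma}

\begin{proof}
After a change of basis, the $f_l$ are monic and have distinct degrees. The polynomial $W(T):=\det(f_l(g^jT))_{l\in[1,r],\,j\in[0,r-1]}$ has degree less than $rn$. It is non-zero, since its leading coefficient is the Vandermonde determinant of the distinct elements $g^{\deg f_l}$. At $T=g^{at+i}$ with $i\in[0,t-r]$, the matrix defining $W$ has rank at most $r_a$, so $W$ vanishes there to order at least $r-r_a$. These points are distinct, and the lemma follows by counting the roots of $W$.
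\end{proof}

\begin{lemma}\label{condense}
Let $\alpha\in\R^n$ and $C^2n\le n'\le D$. Let $t$ divide $n'$ and let $H\ge p$ be a power of $p$. If $\rho(\alpha,H^{4n'/t})\ge t$, then
$$\rho(\Phi_{n',t,H}(\alpha),H)\ge(1-6/C)n'.$$
\end{lemma}

\begin{proof}
Let $Y$ be the span of the $H^{4n'/t}$-relations of $\alpha$, and let $r:=t-\lfloor t/C\rfloor$. The lattice $Y^\perp\cap\Z^n$ is a direct summand of $\Z^n$ of rank at least $t$. So it contains vectors $f_1,\dots,f_r$ that are linearly independent modulo $p$. Regard their reductions as the coefficient vectors of polynomials of degree less than $n$, and define $r_a$ as in Lemma \ref{design}. Since $t-r+1>t/C$, that lemma gives
\begin{equation}\label{defect}
\sum_a(t-r_a)\le\frac{n'}C+Cn\le\frac{2n'}C.
\end{equation}

Suppose that $\Phi_{n',t,H}(\alpha)$ has $s$ linearly independent $H$-relations. Their combinations with coefficients in $[0,H-1]$ form a set $\Xi$ of $H^s$ distinct $(n'H^2)$-relations. Let $\gamma_\nu:=(g^{\nu i}\bmod p)_{i\in[0,n-1]}$. For $\xi\in\Xi$ we have $\xi\cdot\Phi_{n',t,H}(\alpha)=w\cdot\alpha$, where
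$$w:=\sum_\nu\xi_\nu H^{3\lfloor\nu/t\rfloor}\gamma_\nu.$$
As $(n')^2<p\le H$, we have
$$|w|_\infty\le(n')^2pH^{2+3(n'/t-1)}\le H^{3n'/t+1}\le H^{4n'/t}.$$
Also $\|w\cdot\alpha\|\le n'H^2/X^3\le H^{4n'/t}/X^3$. Hence $w\in Y$, and $f_l\cdot w=0$ for all $l$. Cut $\xi$ into consecutive blocks $\xi^{(0)},\xi^{(1)},\dots$ of length $t$. Then these equations say that
$$\sum_aH^{3a}F_a\xi^{(a)}=0,$$
where $F_a:=(f_l\cdot\gamma_{at+j})_{l,j}$ is an integer matrix whose rank modulo $p$ is $r_a$.

We count the solutions block by block. Once $\xi^{(0)},\dots,\xi^{(a-1)}$ are known, the equation determines $F_a\xi^{(a)}$ modulo $H^3$. The matrix $F_a$ has an $r_a\times r_a$ submatrix that is invertible modulo $p$, and hence modulo $H^3$. This leaves at most $H^{3(t-r_a)}$ possibilities for $\xi^{(a)}$ modulo $H^3$. Since $|\xi|_\infty\le n'H^2<H^3/2$, the residue determines $\xi^{(a)}$. By \eqref{defect} we conclude that $H^s=|\Xi|\le H^{6n'/C}$.
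\end{proof}

\subsection{Finding a scale}

From now on fix $d\in[1,X^{J-1}]$.

\begin{lemma}\label{scale}
There is a $t\in\{1,2,4,\dots,J\}$ with $\rho(dx,H_1^{4E/t})\ge t$.
\end{lemma}

\begin{proof}
Suppose not. For $i\in[1,J]$, let $t(i)$ be the largest power of two not exceeding $i$, and let $Q_i:=H_1^{4E/t(i)}$. The $Q_i$-relations of $dx$ span a space of dimension at least $J-i+1$. Going down from $i=J$ to $i=1$, we can therefore choose linearly independent vectors $w_i$ such that $w_i$ is a $Q_i$-relation. Each of the $K$ values $t$ occurs at most $t$ times among the $t(i)$, so
$$J!\prod_{i=1}^JQ_i\le J!\,H_1^{4KE}\le X/2.$$
Let $\delta$ be the determinant of the matrix with rows $w_i$. Then $1\le|\delta|\le X/2$. By Cramer's rule, for each $j\in[1,J]$ the number $\delta dX^{-j}$ is an integer combination of the numbers $w_i\cdot dx$, in which the $i$-th coefficient has absolute value at most $(J-1)!\prod_{l\ne i}Q_l$. Hence
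$$\|\delta dX^{-j}\|\le X^{-3}J!\prod_{i=1}^JQ_i<X^{-2}.$$
Now choose $j\in[1,J]$ with $X^{j-2}<d\le X^{j-1}$. Then $X^{-2}<|\delta dX^{-j}|\le1/2$, a contradiction.
\end{proof}

By Lemmas \ref{scale} and \ref{condense}, one of the $K$ blocks of $d\eta$, say $\eta'\in\R^E$, satisfies
\begin{equation}\label{goodblock}
\rho(\eta',H_1)\ge(1-6/C)E\ge E/2.
\end{equation}

\subsection{Combining the scales}

Let $H_2:=p^{48D/E}$, so that $H_2\le p^{576C^2K}$. The last step is a pigeonhole argument as in Siegel's lemma.

\begin{lemma}\label{combine}
We have $\rho(d\eta,H_2)\ge E/4$.
\end{lemma}

\begin{proof}
Put $n:=KE$ and $Z:=(3nH_2)^{4K}$. Since $3n\le p$ and $C\ge2^{12}$,
$$nZH_2\le(3nH_2)^{5K}\le p^{2885C^2K^2}\le H_1.$$
If the lemma fails, then $d\eta$ has $n-E/4$ linearly independent $H_2$-relations. Consider their $Z^{n-E/4}$ combinations with coefficients in $[0,Z-1]$, and sort them into classes according to their coordinates outside the block $\eta'$. There are at most $(3nZH_2)^{n-E}$ classes.

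Two vectors in the same class differ by an $(nZH_2)$-relation of $\eta'$. By \eqref{goodblock}, these relations lie in a space of dimension at most $E/2$, so there are at most $(3nZH_2)^{E/2}$ of them. Therefore
$$Z^{n-E/4}\le(3nZH_2)^{n-E/2}.$$
This implies $Z^{E/4}<(3nH_2)^n$, whereas the two sides are equal by the definition of $Z$.
\end{proof}

Finally, apply Lemma \ref{condense} with $\alpha=d\eta$, $n'=D$, $t=E/4$ and $H=p^3$. We have $C^2KE\le D$ and $H^{4n'/t}=H_2$, so its assumptions hold by Lemma \ref{combine}. It gives $\rho(d\theta,p^3)\ge(1-6/C)D$, which is Theorem \ref{vectorthm}. \hfill$\Box$

\subsection*{Remarks}

We made no attempt to keep the constants small. Even the first instance $K=2^{23}$ of \eqref{coloring} is far too long to be listed number by number. Finding a coloring of length $2k^2$ for a $k$ in the range of computer searches, or the computational example of length about $k^3$ suggested in \cite[Section 2]{Green}, needs other ideas.

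\smallskip

We do not know whether an explicit coloring can reach $k^{c\log k}$. The factor $(\log\log k)^5$ has two sources. Lemmas \ref{curve}, \ref{subprogression} and \ref{design} need a prime that grows like a power of the dimension, and the vector $\eta$ has to provide for all $K$ possible scales in Lemma \ref{scale}.

\begin{thebibliography}{99}

\bibitem{AKS} T. Ahmed, O. Kullmann and H. Snevily, On the van der Waerden numbers $w(2;3,t)$, {\em Discrete Appl. Math.} 174 (2014), 27--51.

\bibitem{BNS} L. Babai, N. Nisan and M. Szegedy, Multiparty protocols, pseudorandom generators for logspace, and time-space trade-offs, {\em J. Comput. System Sci.} 45 (1992), 204--232.

\bibitem{Ban} W. Banaszczyk, New bounds in some transference theorems in the geometry of numbers, {\em Math. Ann.} 296 (1993), 625--635.

\bibitem{Behrend} F. A. Behrend, On sets of integers which contain no three terms in arithmetical progression, {\em Proc. Natl. Acad. Sci. USA} 32 (1946), 331--332.

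\bibitem{BLR} T. Brown, B. M. Landman and A. Robertson, Bounds on some van der Waerden numbers, {\em J. Combin. Theory Ser. A} 115 (2008), 1304--1309.

\bibitem{Cao} H. Cao, An improved lower bound for the van der Waerden number $w(3,k)$, arXiv:2609.31798.

\bibitem{CW} D. Conlon and Y.-H. Wu, More on lines in Euclidean Ramsey theory, {\em C. R. Math. Acad. Sci. Paris} 361 (2023), 897--901.

\bibitem{FT} J. F\"uhrer and G. T\'oth, Progressions in Euclidean Ramsey theory, arXiv:2402.12567.

\bibitem{Green} B. Green, New lower bounds for van der Waerden numbers, {\em Forum Math. Pi} 10 (2022), e18.

\bibitem{GreenList} B. Green, 100 open problems, manuscript.

\bibitem{GK} V. Guruswami and S. Kopparty, Explicit subspace designs, {\em Combinatorica} 36 (2016), 161--185.

\bibitem{HG} J. H\aa stad and M. Goldmann, On the power of small-depth threshold circuits, {\em Comput. Complexity} 1 (1991), 113--129.

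\bibitem{Hunter} Z. Hunter, Improved lower bounds for van der Waerden numbers, {\em Combinatorica} 42 (2022), 1231--1252.

\bibitem{HunterShort} Z. Hunter, A short proof that $w(3,k)\ge(1-o(1))k^2$, arXiv:2209.07651.

\bibitem{KM} Z. Kelley and R. Meka, Strong bounds for 3-progressions, {\em Proc. 64th IEEE Symposium on Foundations of Computer Science} (2023), 933--973.

\bibitem{Lang} S. Lang, {\em Algebra}, revised third edition, Springer, 2002.

\bibitem{LS} Y. Li and J. Shu, A lower bound for off-diagonal van der Waerden numbers, {\em Adv. in Appl. Math.} 44 (2010), 243--247.

\bibitem{LN} R. Lidl and H. Niederreiter, {\em Finite Fields}, second edition, Cambridge University Press, 1997.

\end{thebibliography}

\end{document}
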